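\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\area}{Area}

\title[An elementary proof of a volume growth estimate]{An elementary proof of the volume growth estimate for 3-manifolds with scalar curvature lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Munteanu--Wang and Chodosh--Li--Stryker bounds the volume growth of a $3$-manifold with non-negative Ricci curvature in terms of the decay of its scalar curvature. We deduce it from the Gauss--Bonnet formula on one component of one level set of a harmonic function, without geometric measure theory, splitting theorems, or heat kernel estimates.
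\end{abstract}

\maketitle

\section{Introduction}

This note contains a short proof of the following theorem of Chodosh--Li--Stryker \cite[Theorem 1.1]{CLS}, which for $\alpha\leq 1$ is due to Munteanu--Wang \cite[Theorem 5.6]{MW}. All $3$-manifolds are connected and have no boundary, and $C$ denotes a universal constant that may change from one occurrence to the next.

\begin{theorem}\label{thm:main}
Suppose that $(M^3,g)$ is complete and noncompact, and that $\Ric_g\geq 0$. For every $x_0\in M$,
\begin{equation}\label{eq:liminf}
\liminf_{d(x_0,x)\to\infty}R_g(x)\leq \frac{C}{\vol(B_1(x_0))}.
\end{equation}
Suppose also that, for some $0\leq\alpha<2$ and $r_0>0$,
\begin{equation}\label{eq:decay}
R_g(x)\geq d(x_0,x)^{-\alpha}\quad\text{on } M\setminus B_{r_0}(x_0).
\end{equation}
Then for every $r>0$,
\begin{equation}\label{eq:growth}
\vol(B_r(x_0))\leq C(1+r_0^{2-\alpha})\,r^{1+\alpha}.
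\end{equation}
\end{theorem}

(In \cite{CLS} the constants depend on $(M,g,x_0)$ in an unspecified way.) Munteanu--Wang work with harmonic functions, while Chodosh--Li--Stryker combine Gromov's $\mu$-bubbles with the Cheeger--Colding almost splitting theorem. For $\alpha=0$, the second method was developed further in \cite{Wang,WXZ,AX}; in particular, \cite{WXZ} finds the sharp asymptotic constant, which we do not recover.

The closest earlier argument, and the simplest one we know, is that of Zhou--Zhu \cite{ZZ}. They treat uniformly positive bi-Ricci curvature, which in dimension three is the case $\alpha=0$. They bound the area of a connected $\mu$-bubble, and then bound the volume of a ball by volume comparison from a distant point. We keep their second step. The first rests on the existence and regularity theory for surfaces of prescribed mean curvature, and our observation is that a linear Dirichlet problem can take its place. Indeed, Bochner's formula shows that a suitable harmonic function on an annular region has a level set on which the integral of $|A|^2+\Ric_g(\nu,\nu)$ is universally bounded.

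Combining the Bochner, Gauss, and Gauss--Bonnet formulas on level sets is an established technique; see Stern \cite{Stern}, as well as \cite{MW} and the estimates for the Green's function in \cite{Xu,Zhu}. Integral bounds for $\Delta|\nabla u|$ also appear in the work of Cheeger--Naber \cite{CN}. Gauss--Bonnet is usually applied to entire level sets, and then the number of their components must be controlled. Here we choose the level set first. Since $|A|^2+\Ric_g(\nu,\nu)\geq0$, we may then discard all of its components but one. As a result we need no information about the ends, the Betti numbers, or the parabolicity of $M$, and each ball is estimated in a single step.

Theorem \ref{thm:main} contains the three-dimensional case of Gromov's conjecture that $\Ric_g\geq0$ and $R_g\geq1$ force volume growth of order at most $n-2$. That conjecture was recently proved by Ge \cite{Ge}, Antonelli \cite{Antonelli}, and Kong--Zhu \cite{KZ}, and Qin \cite{Qin} extended Ge's heat kernel method to decaying lower bounds. Those proofs apply in every dimension but are considerably longer. On the other hand, Yau's conjectured bound $\int_{B_r(x_0)}R_g=O(r)$ for $3$-manifolds was disproved by Hao--Zhu \cite{HZ}. Thus the integral of $R_g$ over distance spheres need not be bounded, in contrast with Lemma \ref{lem:surface} below.

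\section{Proof of main result}

Throughout this section $(M^3,g)$ is complete and noncompact with $\Ric_g\geq0$. We use three classical consequences of the Ricci bound (see \cite[Chapter I]{SY} and \cite[Chapter 7]{Petersen}).
\begin{itemize}
\item \emph{Laplacian comparison.} The function $1/d(y,\cdot)$ is subharmonic on $M\setminus\{y\}$. Taking the supremum over $y\in F$, we see that $1/d(F,\cdot)$ is subharmonic on $M\setminus F$ for every nonempty closed set $F$.
\item \emph{Bishop--Gromov.} If $J(t,\theta)\,dt\,d\theta$ is the volume element in polar coordinates about $y$, then $J(t,\theta)/t^2$ is nonincreasing in $t$ up to the cut locus. The ratio $\vol(B_r(y))/r^3$ is nonincreasing in $r$ and is at most $4\pi/3$.
\item \emph{Cheng--Yau.} If $v\geq0$ is harmonic on $B_\delta(y)$, then $|\nabla v|(y)\leq Cv(y)/\delta$.
\end{itemize}

The first lemma is our replacement for $\mu$-bubbles.

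\begin{lemma}\label{lem:surface}
For every $p\in M$ and $r>0$ there is an open set $\Omega$ with smooth boundary such that $B_r(p)\subset\Omega\subset\overline\Omega\subset B_{3r}(p)$ and every component $\Sigma$ of $\partial\Omega$ satisfies
\[ \int_\Sigma R_g\leq C. \]
\end{lemma}

\begin{proof}
The statement is scale invariant, so take $r=1$. Set
\[ d_0=d(p,\cdot),\qquad d_1=d(M\setminus B_3(p),\cdot),\qquad U=\{d_0>1,\ d_1>1\}\subset B_3(p). \]
By Laplacian comparison, the functions
\[ u_-=\max\{0,\,2/d_1-1\},\qquad u_+=\min\{1,\,2-2/d_0\} \]
are respectively subharmonic and superharmonic on $U$. They agree on $\partial U$: since $d_0+d_1\geq3$, both equal $0$ where $d_0=1$, and both equal $1$ where $d_1=1$. Perron's method therefore gives a harmonic function $u$ on $U$ with $u_-\leq u\leq u_+$. We extend $u$ continuously to $M$, by $0$ on $\{d_0\leq1\}$ and by $1$ on $\{d_1\leq1\}$. The preimage of a compact subset of $(0,1)$ is then a compact subset of $U$.

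\medskip
\noindent\emph{Claim 1.} $|\nabla u|\leq C$ on $U$.

\smallskip
On $U$ the barriers give $0\leq u\leq2(d_0-1)$ and $0\leq1-u\leq2(d_1-1)$. For $y\in U$, put $\delta=\min\{d_0(y),d_1(y)\}-1$. Then $B_\delta(y)\subset U$, and one of the non-negative harmonic functions $u$ and $1-u$ is at most $2\delta$ at $y$. The Cheng--Yau estimate for that function proves the claim.

\medskip
Where $\nabla u\neq0$, let $\nu=\nabla u/|\nabla u|$, let $A$ be the second fundamental form of the level set of $u$, and put
\[ Q=|A|^2+\Ric_g(\nu,\nu)\geq0. \]
Put $Q=0$ where $\nabla u=0$.

\medskip
\noindent\emph{Claim 2.} There is a regular value $t\in(0,1)$ of $u$ with $\int_{\{u=t\}}Q\leq C$.

\smallskip
For $\eps>0$ let $w=(|\nabla u|^2+\eps)^{1/2}$. By Bochner's formula,
\[ w\Delta w=|\nabla^2u|^2-|\nabla w|^2+\Ric_g(\nabla u,\nabla u)\geq|\nabla u|^2Q\quad\text{on }U. \]
The inequality holds at critical points because $\nabla w=0$ there. It holds elsewhere because $|\nabla w|\leq|\nabla^2u(\nu,\cdot)|$, while the restriction of $\nabla^2u$ to $\nu^\perp$ is $|\nabla u|A$.

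Fix once and for all a function $\phi\in C_c^\infty((0,1))$ with $\phi\geq0$ and $\int_0^1\phi=1$. Then $\phi(u)$ has compact support in $U$ and $\Delta(\phi(u))=\phi''(u)|\nabla u|^2$, so
\[ \int_U\phi(u)\,Q\,\frac{|\nabla u|^2}{w}\leq\int_U\phi(u)\Delta w=\int_U\phi''(u)|\nabla u|^2w. \]
Let $\eps\to0$, using monotone convergence on the left. The coarea formula, Claim 1, and Bishop--Gromov give
\[ \int_0^1\phi(t)\bigg(\int_{\{u=t\}}Q\bigg)dt\leq\int_U\phi''(u)|\nabla u|^3\leq C\vol(B_3(p))\leq C. \]
The claim now follows from Sard's theorem.

\medskip
Take $\Omega=\{u<t\}$. It contains $B_1(p)$, its closure lies in $B_3(p)$, and its boundary is the smooth closed surface $\{u=t\}$. Let $\Sigma$ be a component of this surface, with Gauss curvature $K_\Sigma$. The Gauss equation reads
\[ R_g=2K_\Sigma+2\Ric_g(\nu,\nu)+|A|^2-(\operatorname{tr}A)^2\leq2K_\Sigma+2Q. \]
Since $\Sigma$ is connected, $\chi(\Sigma)\leq2$. Since $Q\geq0$ on the other components, Gauss--Bonnet and Claim 2 give
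\[ \int_\Sigma R_g\leq8\pi+2\int_{\{u=t\}}Q\leq C.\qedhere \]
\end{proof}

Next we turn this into a volume bound. The comparison of volume with area in the proof below goes back to Gromov's work on the isoperimetric inequality (see \cite[Appendix C]{Gromov}), and it is used for the same purpose in \cite{ZZ}.

\begin{lemma}\label{lem:volume}
For every $p\in M$ and $r>0$,
\[ \vol(B_r(p))\cdot\inf_{B_{3r}(p)}R_g\leq Cr. \]
\end{lemma}

\begin{proof}
The universal covering maps each ball about a lift of $p$ onto the ball of the same radius about $p$. Passing to the universal cover thus preserves the infimum and does not decrease the volume. So we may assume that $M$ is simply connected and, after scaling, that $r=1$.

Take $\Omega$ from Lemma \ref{lem:surface} and a point $q$ with $d(p,q)=4$. A path from $q$ to $p$ transverse to $\partial\Omega$ crosses $\partial\Omega$ an odd number of times, so it crosses some component $\Sigma$ an odd number of times. As $M$ is simply connected, this parity does not depend on the path. Hence $\Sigma$ separates $q$ from $p$, and therefore from the connected set $B_1(p)\subset\Omega$.

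Use polar coordinates $(t,\theta)$ about $q$. Let $\Theta$ be the set of directions whose geodesic enters $B_1(p)$ before its cut point. For $\theta\in\Theta$, let $\tau(\theta)$ be the first time this geodesic meets $\Sigma$. Since $\Sigma\subset B_3(p)$, we have $\tau(\theta)\geq1$. A point $(t,\theta)$ of $B_1(p)$ off the cut locus satisfies $3<t<5$ and $t>\tau(\theta)$, so $J(t,\theta)\leq25J(\tau(\theta),\theta)$. The cut locus has zero volume, and so
\[ \vol(B_1(p))\leq50\int_\Theta J(\tau(\theta),\theta)\,d\theta\leq50\area(\Sigma). \]
The last inequality is the area formula for the projection $(t,\theta)\mapsto\theta$, whose Jacobian on the part of $\Sigma$ off the cut locus is $|\langle\nu,\partial_t\rangle|/J\leq1/J$. Since $R_g\geq0$, we conclude that
\[ \vol(B_1(p))\cdot\inf_{B_3(p)}R_g\leq50\int_\Sigma R_g\leq C.\qedhere \]
\end{proof}

It remains to apply Lemma \ref{lem:volume} to a ball far from $x_0$.

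\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $r>0$, choose $p$ with $d(x_0,p)=4r$, and put
\[ \kappa(r)=\inf_{B_{7r}(x_0)\setminus B_r(x_0)}R_g\geq0. \]
This annulus contains $B_{3r}(p)$, so Bishop--Gromov and Lemma \ref{lem:volume} give
\begin{equation}\label{eq:key}
\kappa(r)\vol(B_{5r}(p))\leq125\,\kappa(r)\vol(B_r(p))\leq Cr.
\end{equation}

Assume \eqref{eq:decay}. If $r\geq r_0$, then $\kappa(r)\geq(7r)^{-\alpha}\geq r^{-\alpha}/49$. Since $B_r(x_0)\subset B_{5r}(p)$, we obtain $\vol(B_r(x_0))\leq Cr^{1+\alpha}$ from \eqref{eq:key}. If $r<r_0$, then
\[ \vol(B_r(x_0))\leq\tfrac{4\pi}{3}r^3\leq\tfrac{4\pi}{3}r_0^{2-\alpha}r^{1+\alpha}. \]
This proves \eqref{eq:growth}.

For \eqref{eq:liminf} we use the standard argument for the Calabi--Yau linear lower bound on volume. If $r\geq1$, then $B_1(x_0)\subset B_{4r+1}(p)\setminus B_{4r-1}(p)$, so by Bishop--Gromov
\[ \vol(B_1(x_0))\leq\bigg(1-\Big(\frac{4r-1}{4r+1}\Big)^3\bigg)\vol(B_{4r+1}(p))\leq\frac{3}{2r}\vol(B_{5r}(p)). \]
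Together with \eqref{eq:key}, this gives $\kappa(r)\leq C/\vol(B_1(x_0))$. Letting $r\to\infty$ proves \eqref{eq:liminf}.
\end{proof}

\section{Sharpness of main result}

The exponent in \eqref{eq:growth} cannot be lowered, as was shown in \cite[Section 3]{CLS}. We recall the example in the explicit form given in \cite{Qin}. On $\R^3$, let
\[ g=dt^2+\rho(t)^2g_{S^2},\qquad\rho(t)=t(1+t^2)^{(\alpha-2)/4}. \]
Then $0<\rho'\leq1$ and $\rho''\leq0$, so the sectional curvatures $-\rho''/\rho$ and $(1-(\rho')^2)/\rho^2$ are non-negative. As $t\to\infty$ we have $\rho\sim t^{\alpha/2}$ and $\rho'\to0$. Hence
\[ R_g\geq\frac{2(1-(\rho')^2)}{\rho^2}\geq t^{-\alpha} \]
for large $t$, while $\vol(B_r(0))\sim\frac{4\pi}{1+\alpha}r^{1+\alpha}$ as $r\to\infty$.

\end{document}
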